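\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\uQ}{\underline{Q}}

\title{Credible sets in Bayesian inverse problems\\ with arbitrary Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest frequentist coverage of a convex credible set in a linear inverse problem is determined exactly, for every injective operator, nondegenerate Gaussian prior, true parameter and noise level. The worst sets are half-spaces. For a fixed prior, all convex credible sets are asymptotically conservative if and only if the truth belongs to the reproducing kernel Hilbert space of the prior. Symmetric sets of credibility at least $80\%$, such as balls and simultaneous bands, attain their nominal coverage at every noise level on the ball of radius $\sqrt{2/\pi}$ in this space, and this radius is sharp. For credible balls, the dichotomy between under- and oversmoothing is shown to hold without a common eigenbasis of prior and operator, up to a saturation point that is lower than in the diagonal case and cannot be improved.
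\end{abstract}

\section{Introduction}

We consider the frequentist coverage of Bayesian credible sets for the parameter $\mu$ in the model
\begin{equation}\label{model}
Y=K\mu+\frac1{\sqrt n}Z.
\end{equation}
Here $K\colon H_1\to H_2$ is a known, bounded, injective linear operator between separable Hilbert spaces, $Z$ is Gaussian white noise, and $\mu$ receives a centered Gaussian prior.

Cox \cite{Cox} and Freedman \cite{Freedman} found that credible sets in such models need not be confidence sets. Knapik, van der Vaart and van Zanten \cite{KVZ} explained when they are. They considered a prior of regularity $\alpha$, a truth of regularity $\beta$ and an operator of degree of ill-posedness $p$. They derived the contraction rate of the posterior, and proved that credible balls have coverage tending to one if $\alpha<\beta$, whereas the coverage can tend to zero if $\alpha>\beta$. For credible intervals for a linear functional the boundary is $\alpha=\beta-1/2$. Their theorems assume that the prior covariance and $K^TK$ share an eigenbasis and have polynomially decreasing eigenvalues, and concern these two shapes of credible set.

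For contraction rates the common eigenbasis has since been replaced by link conditions; see \cite{ALS,FS,Mathe,GVY,DFG}, and \cite{Natterer,EHN} for the deterministic theory. Results on coverage have remained tied to special structure. Credible balls with data-driven hyperparameters are treated in diagonal models \cite{SVZ,SV,KSV}. Simultaneous bands in regression are treated for spline priors \cite{YG}, and for kernels with bounded, Lipschitz eigenfunctions \cite{YBP}. Bernstein--von Mises theorems give exact coverage for smooth functionals and in weak norms \cite{CN,MNP,GK}. We know of no earlier result that gives the coverage of a general shape under a general operator and prior.

In this paper we remove the common eigenbasis, the conditions on the eigenvalues and the choice of shape together. The main result, Theorem~\ref{convex}, is an identity, valid for every $n$ and every true parameter. It states that the least coverage among \emph{all convex} credible sets equals the least coverage among one-sided credible intervals for linear functionals, and it evaluates this number. A necessary and sufficient condition for all convex credible sets to be asymptotically conservative follows. For a fixed prior the condition is membership of the reproducing kernel Hilbert space (RKHS). In the setting of \cite{KVZ} this is the boundary $\alpha=\beta-1/2$, which therefore governs all convex sets at once. Theorem~\ref{symmetric} gives the sharp bound for symmetric sets over balls of the RKHS.

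Credible balls tolerate rougher parameters. We extend the contraction and credibility theorems of \cite{KVZ} (their Theorems 4.1 and 4.2) to operators that only satisfy $\|K\mu\|_2\asymp\|\mu\|_{-p}$. The saturation point $1+2\alpha+2p$ of the diagonal case must then be replaced by $1+2\alpha+p$: a perturbation of rank one suffices to bring it down to this value. We also show that without any condition on $K$ nothing survives outside the RKHS, not even consistency.

The main tool is Ehrhard's inequality \cite{Ehrhard}. The comparison of Gaussian measures that we derive from it, Lemma~\ref{halfspace}, allows a shift and a decrease of the covariance at the same time. For the two effects separately see \cite{Anderson,ST,KL}. That a high nominal level can absorb some bias is known for intervals on the line \cite{KaplanLiu}. Throughout, the prior and the shape of the set are not allowed to depend on the data; adaptive procedures are not covered.

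Sections~\ref{secproblem} and~\ref{secprior} describe the problem and the posterior. Section~\ref{secshape} treats sets of arbitrary shape, Section~\ref{secfull} treats contraction and credible balls, and Section~\ref{secexample} gives examples. Proofs are in Sections~\ref{secproofs} and~\ref{seclemmas}.

The inner products and norms of $H_1$ and $H_2$ carry the subscripts $1$ and $2$, and $|\cdot|$ is the norm of $\RR^k$ or $\ell_2$. We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $\xi,\xi',\xi_1,\xi_2,\ldots$ for independent standard normal variables. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided inequalities up to constants.

\section{Description of the problem}\label{secproblem}

The observation in (\ref{model}) is the Gaussian process $(Y_h\colon h\in H_2)$ with means $\ip{K\mu}{h}_2$ and covariances $n^{-1}\ip{h}{h'}_2$. The space $H_1$ is infinite-dimensional. The prior is $N(0,\tau_n^2\Lambda)$, where $\tau_n>0$ and $\Lambda$ is an injective, positive operator of trace class. We write $N=n\tau_n^2$. The RKHS of $N(0,\Lambda)$ is $\HH=\Lambda^{1/2}H_1$, with norm $\|\mu\|_\HH=\|\Lambda^{-1/2}\mu\|_1$, which is taken infinite outside $\HH$. No relation between $K$ and $\Lambda$ is assumed unless this is stated.

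The posterior is a Gaussian distribution $\Pi_n(\cdot\,|\,Y)=N(\hat\mu_n,S_n)$, whose covariance does not depend on the data (\cite{KVZ}, Proposition 3.1). Fix $\gamma\in(0,1/2)$, and set $z=\Phi^{-1}(1-\gamma)>0$. Let $\mathcal C_n$ be the collection of closed, convex sets $C\subset H_1$ with $N(0,S_n)(C)\ge1-\gamma$. For $C\in\mathcal C_n$ the set $\hat\mu_n+C$ is a \emph{convex credible set}, called \emph{symmetric} if $C=-C$. Examples are balls in any lower semicontinuous seminorm, one- and two-sided bands in $H_1=L^2$, and simultaneous intervals for a family of continuous functionals. The \emph{coverage} and the \emph{least coverage} at a true parameter $\mu_0$ are
\[
Q_n(\mu_0,C)=\Pr_{\mu_0}(\mu_0\in\hat\mu_n+C),\qquad
\uQ_n(\mu_0)=\inf_{C\in\mathcal C_n}Q_n(\mu_0,C).
\]

\section{Prior and posterior distributions}\label{secprior}

The problem can always be diagonalized, as in the generalized singular value decomposition, provided that we accept a basis that is not orthogonal in $H_1$. The operator $M=\Lambda^{1/2}K^TK\Lambda^{1/2}$ is compact and injective. Let $(\varphi_j)$ be an orthonormal eigenbasis, with eigenvalues $\sigma_1^2\ge\sigma_2^2\ge\cdots>0$, and define
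\[
\psi_j=\Lambda^{1/2}\varphi_j,\qquad f_j=\sigma_j^{-1}K\psi_j,\qquad
\theta_j(\mu)=\sigma_j^{-1}\ip{K\mu}{f_j}_2 .
\]
The $\psi_j$ form an orthonormal basis of $\HH$, span a dense subspace of $H_1$, and satisfy $\sum_j\|\psi_j\|_1^2=\tr\Lambda$. Hence the $f_j$ form an orthonormal basis of the closure of the range of $K$. The functionals $\theta_j$ are continuous, satisfy $\theta_j(\psi_i)=1_{i=j}$, and separate the points of $H_1$. It follows that $\|\mu\|_\HH^2=\sum_j\theta_j(\mu)^2$ for every $\mu\in H_1$.

Under the prior $\mu$ is distributed as $\tau_n\sum_j\xi_j\psi_j$. The variables $Y_{f_j}$ are sufficient, and are independent with distributions $N(\sigma_j\theta_j(\mu),1/n)$. Set
\[
w_j=\frac1{1+N\sigma_j^2}.
\]
By conjugacy in every coordinate, $\hat\mu_n=\sum_j(1-w_j)\sigma_j^{-1}Y_{f_j}\psi_j$. Under $\mu_0$ the error $\mu_0-\hat\mu_n$ is $N(b_n,T_n)$-distributed, where
\begin{equation}\label{ST}
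S_n=\tau_n^2\sum_jw_j\,\psi_j\otimes\psi_j,\qquad
T_n=\tau_n^2\sum_jw_j(1-w_j)\,\psi_j\otimes\psi_j,
\end{equation}
and the bias is
\begin{equation}\label{bias}
b_n=\mu_0-\sum_j(1-w_j)\theta_j(\mu_0)\psi_j,\qquad\text{so that}\quad\theta_j(b_n)=w_j\theta_j(\mu_0).
\end{equation}
The last series converges in $\HH$, because $(1-w_j)^2\le N\sigma_j^2$. Thus $T_n$ is injective, $T_n\le S_n$, and $Q_n(\mu_0,C)=N(b_n,T_n)(C)$. For $l\in H_1$ we write $s_n(l)^2=\ip{l}{S_nl}_1$ and $t_n(l)^2=\ip{l}{T_nl}_1$.

The true parameter will enter through the function
\[
D_n(\rho)=\frac1{\tau_n^2}\sum_j\frac{\theta_j(\mu_0)^2}{1+\rho N\sigma_j^2},
\qquad \rho>\rho_n:=-\frac1{N\sigma_1^2},
\]
which is finite if and only if $\mu_0\in\HH$. Its value at zero is $\|\mu_0\|_\HH^2/\tau_n^2$. The number $\Delta_n=D_n(1)^{1/2}$ is the norm of the bias in the RKHS of $N(0,S_n)$.

\section{Credible sets of arbitrary shape}\label{secshape}

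The following theorem has no conditions beyond those of Section~\ref{secproblem}.

\begin{theorem}[Credibility, convex sets]\label{convex}
For every $n$ and $\mu_0\in H_1$:
\begin{itemize}
\item[(i)] The least coverage is that of the half-spaces $\{x\colon\ip lx_1\le zs_n(l)\}$:
\[
\uQ_n(\mu_0)=\inf_{l\ne0}\Phi\Bigl(\frac{zs_n(l)-\ip l{b_n}_1}{t_n(l)}\Bigr).
\]
\item[(ii)] If $\Delta_n<z$, then
\begin{equation}\label{exact}
\uQ_n(\mu_0)=\Phi\Bigl(\sqrt{\sup_{\rho_n<\rho\le1}(1-\rho)\bigl(z^2-D_n(\rho)\bigr)}\Bigr).
\end{equation}
If $\Delta_n\ge z$, then $\uQ_n(\mu_0)\le1/2$. If $\mu_0\notin\HH$, then $\uQ_n(\mu_0)=0$, also if the infimum is restricted to symmetric sets.
\item[(iii)] If $\Delta_n<z$, then
\[
\Phi(z-\Delta_n)\le\uQ_n(\mu_0)\le\Phi\Bigl(\sqrt{(1-\rho_n)(z^2-\Delta_n^2)}\Bigr).
\]
\end{itemize}
In particular, if $n\tau_n^2\to\infty$, then $\uQ_n(\mu_0)\to1-\gamma$ if $\Delta_n\to0$, and $\liminf\uQ_n(\mu_0)<1-\gamma$ otherwise. Here $\mu_0$ may depend on $n$. If $\tau_n\equiv1$ and $\mu_0$ is fixed, then $\uQ_n(\mu_0)\to1-\gamma$ for $\mu_0\in\HH$, and $\uQ_n(\mu_0)\equiv0$ for $\mu_0\notin\HH$.
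\end{theorem}

For a parameter in the RKHS, every sequence of convex credible sets is thus asymptotically a sequence of confidence sets. The operator may be severely ill-posed, and need not be related to the prior. There is no conflict with \cite{Cox}, as $\HH$ is a null set of the prior. The choice $\rho=0$ in (\ref{exact}) gives a bound that involves neither $K$ nor $n$:
\[
\uQ_n(\mu_0)\ge\Phi\Bigl(\sqrt{z^2-\|\mu_0\|_\HH^2/\tau_n^2}\Bigr),\qquad\text{if }\|\mu_0\|_\HH<z\tau_n.
\]
For instance, a convex $95\%$ credible set has coverage above $90\%$ if $\|\mu_0\|_\HH\le\tau_n$.

Convexity cannot be omitted. The set of all $x$ with $k^{-1}\sum_{j\le k}\theta_j(x)^2/(\tau_n^2w_j)\to1$, as $k\to\infty$, has probability one under $N(0,S_n)$ and probability zero under $N(0,T_n)$. It yields a set of credibility one that has coverage zero at $\mu_0=0$.

Most credible sets in use are symmetric, and for these the nominal level is reached at finite $n$. For $c\ge0$ let $q(c)$ be the $(1-\gamma)$-quantile of $\xi'+c|\xi|$, and define
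\[
\Psi(R)=\Phi\Bigl(\inf_{c\ge0}\bigl(q(c)-cR\bigr)\Bigr),\qquad R\ge0.
\]

\begin{theorem}[Credibility, symmetric sets]\label{symmetric}
\leavevmode
\begin{itemize}
\item[(i)] For every $n$, every symmetric $C\in\mathcal C_n$ and every $\mu_0$ with $\|\mu_0\|_\HH\le R\tau_n$, we have $Q_n(\mu_0,C)\ge\Psi(R)$. If $n\tau_n^2\to\infty$, then the infimum of $Q_n(\mu_0,C)$ over these $C$ and $\mu_0$ tends to $\Psi(R)$.
\item[(ii)] If $\gamma\le1/5$, then $\Psi(R)=1-\gamma$ for $R\le\sqrt{2/\pi}$, and $\Psi(R)<1-\gamma$ for $R>\sqrt{2/\pi}$.
\item[(iii)] Let $\gamma\le1/5$, and suppose that $K^TK$ and $\Lambda$ have a common orthonormal eigenbasis $(e_i)$, with $\Lambda e_i=\lambda_ie_i$. If $C\in\mathcal C_n$ is invariant under all changes of sign of the coordinates, then $Q_n(\mu_0,C)\ge1-\gamma$ for every $\mu_0$ with $|\ip{\mu_0}{e_i}_1|\le\tau_n\sqrt{2\lambda_i/\pi}$ for all $i$.
\end{itemize}
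\end{theorem}

The bound $\Psi(R)$ is sharp for each pair $(K,\Lambda)$ separately, and not merely in the worst case over such pairs. Part (iii) reaches parameters that are exactly as rough as the prior: every coefficient may be as large as its expected absolute value under the prior. For symmetric sets we have not determined the least coverage at a given $\mu_0$ and $n$, as Theorem~\ref{convex} does for convex sets.

A conservative set is of use only if it is not too big. It was shown in \cite{KVZ} that credible balls are of the order of the error of the posterior mean. This holds in any seminorm in which the spread of the posterior decreases by a fixed factor when $n$ is multiplied by a constant.

\begin{proposition}[Size]\label{size}
Let $\tau_n\equiv1$, let $\|\cdot\|\colon H_1\to[0,\infty]$ be a lower semicontinuous seminorm, and let $\omega_n=\int\|x\|\,dN(0,S_n)(x)$ be finite. If $\omega_{Ln}\le\omega_n/2$ for an integer $L>1$, then the $(1-\gamma)$-quantile of $\|\cdot\|$ under $N(0,S_n)$ is at most $2\gamma^{-1}\sqrt{L-1}\,\E_{\mu_0}\|\hat\mu_n-\mu_0\|$, for every $\mu_0$.
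\end{proposition}

\begin{proof}
By (\ref{ST}), $S_n\le S_{Ln}+(L-1)T_n$. For $W\sim N(0,T_n)$, Jensen's inequality and the triangle inequality give $\omega_n\le\omega_{Ln}+\sqrt{L-1}\,\E\|W\|$. By symmetry and convexity, $\E\|W\|\le\E\|b_n+W\|$. Finally, the quantile is at most $\omega_n/\gamma$, by Markov's inequality.
\end{proof}

\section{Recovering the full parameter}\label{secfull}

We now specialize to the credible ball $\{\mu\colon\|\mu-\hat\mu_n\|_1\le r_n\}$, with $r_n$ chosen to give posterior probability $1-\gamma$. Let $\tilde r_n$ be the radius that would give coverage exactly $1-\gamma$. For the eigenbasis $(e_i)$ of $\Lambda$, and $s\in\RR$, define the Sobolev norm $\|\mu\|_{(s)}=(\sum_ii^{2s}\ip{\mu}{e_i}_1^2)^{1/2}$, and let $S^s$ be the corresponding space. The norm $\|\cdot\|_{-p}$ of the introduction is $\|\cdot\|_{(-p)}$.

\begin{assumption}\label{link}
For some $\alpha>0$ and $p\ge0$, the eigenvalues of $\Lambda$ satisfy $\lambda_i\asymp i^{-1-2\alpha}$, and $\|K\mu\|_2\asymp\|\mu\|_{(-p)}$ for $\mu\in H_1$. Furthermore, $n\tau_n^2\to\infty$.
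\end{assumption}

This is Assumption 3.1 of \cite{KVZ} with the common eigenbasis replaced by the usual smoothing condition, for which \cite{GVY} gives many examples. Under it $\HH=S^{\alpha+1/2}$. For $\beta>0$ put
\[
d=1+2\alpha+2p,\qquad\beta^*=1+2\alpha+p,\qquad\tilde\beta=\beta\wedge\beta^*,\qquad
\tilde\tau_n=n^{(\alpha-\tilde\beta)/(1+2\tilde\beta+2p)}.
\]

\begin{theorem}[Contraction and credibility]\label{ball}
Under Assumption~\ref{link}, for every $M_n\to\infty$ and uniformly over $\mu_0$ in balls of $S^\beta$, we have $\E_{\mu_0}\Pi_n(\|\mu-\mu_0\|_1\ge M_n\varepsilon_n\,|\,Y)\to0$, where
\[
\varepsilon_n=(n\tau_n^2)^{-\tilde\beta/d}+\tau_n(n\tau_n^2)^{-\alpha/d}.
\]
Along any sequence of true parameters, the coverage of the credible ball tends to
\begin{equation}\label{threshold}
1\quad\text{if }\limsup\frac{\|b_n\|_1^2}{\tr(S_n-T_n)}<1,\qquad\qquad
0\quad\text{if }\liminf\frac{\|b_n\|_1^2}{\tr(S_n-T_n)}>1.
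\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] If $\tau_n\gg\tilde\tau_n$, then the coverage tends to $1$ and $\tilde r_n\asymp r_n$, uniformly over balls of $S^\beta$.
\item[(ii)] If $\tau_n\asymp\tilde\tau_n$ and $\tilde\beta<d$, then the coverage tends to $1$ for every fixed $\mu_0\in S^\beta$. If $\tau_n\asymp\tilde\tau_n$ and $\beta\le\beta^*$, then every $c\in[0,1)$ is the limit of the coverage along some bounded sequence in $S^\beta$.
\item[(iii)] If $\tau_n\ll\tilde\tau_n$ and $\beta\le\beta^*$, then the coverage tends to $0$ along some bounded sequence in $S^\beta$. This sequence can be taken constant if $\tau_n\le n^{-\delta}\tilde\tau_n$ for some $\delta>0$.
\item[(iv)] If $\alpha+1/2\le\beta\le\beta^*$, then the least coverage over all convex credible sets satisfies $\inf_{\|\mu_0\|_{(\beta)}\le1}\uQ_n(\mu_0)\to1-\gamma$ if and only if $\tau_n\gg n^{(1/2+\alpha-\beta)/(2\beta+2p)}$.
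\end{itemize}
\end{theorem}

For $\tau_n\equiv1$, cases (i), (ii) and (iii) correspond to $\alpha<\beta$, $\alpha=\beta$ and $\alpha>\beta$, exactly as in the diagonal case. The scaling in (iv) is the power of $n$ found in \cite{KVZ} for a single functional. The contraction rate is included for completeness. It is the counterpart in white noise of Natterer's theorem \cite{Natterer}, and versions of it are in \cite{Mathe,GVY,DFG}. The new part is the coverage.

In \cite{KVZ} the role of $\beta^*$ is played by $d$, which is bigger if $p>0$. Math\'e \cite{Mathe} reaches saturation by strengthening the link condition. The next theorem shows that some strengthening is indeed necessary to go beyond $\beta^*$, even for an infinitely smooth truth.

\begin{theorem}[Saturation]\label{saturation}
Let $p>0$, $\lambda_i=i^{-1-2\alpha}$ and $n\tau_n^2\to\infty$. There is an operator $K$ satisfying Assumption~\ref{link}, with $K^TK$ a rank one perturbation of $\operatorname{diag}(i^{-2p})$, such that at $\mu_0=e_1$:
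\begin{itemize}
\item[(i)] every contraction rate satisfies $\varepsilon_n\gtrsim n^{-\beta^*/(1+2\beta^*+2p)}/\log n$, whatever the scaling;
\item[(ii)] the coverage of the credible ball tends to $0$ if $\tau_n\le n^{-\delta+(\alpha-\beta^*)/(1+2\beta^*+2p)}$ for some $\delta>0$.
\end{itemize}
\end{theorem}

Thus Theorems 4.1 and 4.2(i) of \cite{KVZ} become false for every $\beta>\beta^*$ if only the smoothing condition is kept. If that condition is dropped as well, then exactly the parameters of Theorem~\ref{convex} remain.

\begin{theorem}[Consistency]\label{consistency}
Let $\tau_n\equiv1$ and let $\Lambda$ be arbitrary. If $\mu_0\in\HH$, then for every $K$,
\[
\E_{\mu_0}\int\|\mu-\mu_0\|_1^2\,d\Pi_n(\mu\,|\,Y)\le(2+\Delta_n^2)\tr S_n\to0.
\]
If $\mu_0\notin\HH$, then there is a compact, injective $K\colon H_1\to\ell_2$ such that, along a subsequence, the posterior probability of every bounded set tends to zero in probability and the coverage of the credible ball tends to zero.
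\end{theorem}

\section{Example---Volterra operator and Brownian motion}\label{secexample}

Let $H_1=H_2=L^2[0,1]$ and $K\mu(x)=g(x)\int_0^x\mu(s)\,ds$, for a measurable function $g$ that is bounded away from zero and infinity. This describes observation of the primitive of $\mu$ with noise level $n^{-1/2}/g(x)$ at location $x$. Take the prior of Section 6 of \cite{KVZ}, with $e_i(x)=\sqrt2\cos((i-1/2)\pi x)$ and $\lambda_i=i^{-1-2\alpha}$. For constant $g$ the $e_i$ are eigenfunctions of $K^TK$, with eigenvalues of the order $i^{-2}$. In general they are not, but $\|K\mu\|_2\asymp\|\mu\|_{(-1)}$ remains true. By Theorem~\ref{ball}, the credible ball for $\tau_n\equiv1$ has coverage tending to one if $\alpha<\beta$. By Theorem~\ref{convex}, every simultaneous band $\hat\mu_n\pm h_n$ of credibility $1-\gamma$, with any deterministic width function $h_n$, has coverage at least $1-\gamma-o(1)$ if $\alpha\le\beta-1/2$.

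Next let the prior be $\tau$ times Brownian motion, so that $\|\mu\|_\HH^2=\int_0^1\mu'(x)^2\,dx$ for absolutely continuous $\mu$ with $\mu(0)=0$. Let $K$ be any bounded, injective operator on $L^2[0,1]$, for instance the solution operator of the heat equation. By Theorem~\ref{symmetric}, a symmetric simultaneous $95\%$ credible band covers $\mu_0$ with probability at least $95\%$, for every $n$, as soon as $\mu_0(0)=0$ and $\int_0^1\mu_0'(x)^2\,dx\le2\tau^2/\pi$.

\section{Proofs}\label{secproofs}

\subsection{Proof of Theorem~\ref{convex}}

(i) The half-spaces belong to $\mathcal C_n$, which gives the inequality ``$\le$''. Conversely, let $C\in\mathcal C_n$ with $C\ne H_1$. By separability, $C$ is a countable intersection of closed half-spaces, and hence a decreasing limit of finite intersections. These belong to $\mathcal C_n$, and their coverages tend to that of $C$. We may therefore assume that $C=L^{-1}(C')$, for a continuous, linear surjection $L\colon H_1\to\RR^k$ and a closed, convex set $C'$. Now apply Lemma~\ref{halfspace} to $C'$, the vector $Lb_n$ and the matrices $0<LT_nL^T\le LS_nL^T$, and take $l=L^Tv$.

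(ii) Put $h_j=\sqrt{w_j}\,\theta_j(\mu_0)/\tau_n$, so that $|h|=\Delta_n$. For $l\in H_1$ put $y_j=\tau_n\sqrt{w_j}\ip l{\psi_j}_1$. Then
\[
s_n(l)=|y|,\qquad t_n(l)^2=t(y)^2:=\sum_j(1-w_j)y_j^2\le|y|^2 .
\]
Every finitely supported $y$ arises from a finite linear combination of the $\theta_j$, and for such a functional $\ip l{b_n}_1=\ip yh$, by (\ref{bias}).

If $\mu_0\notin\HH$, then $|h|=\infty$. Take $y$ equal to $h$ truncated after $k$ terms. The half-space $\{\ip lx_1\le z's_n(l)\}$ then has coverage at most $\Phi(z'-|y|)$ for large $k$, which tends to zero for any $z'$. For $z'=\Phi^{-1}(1-\gamma/2)$ it contains the symmetric set $\{|\ip lx_1|\le z's_n(l)\}\in\mathcal C_n$. This proves the last assertion of (ii).

If $\mu_0\in\HH$, then $\ip l{b_n}_1=\ip yh$ for every $l$. By (i) and the density of the finitely supported sequences,
\begin{equation}\label{ratio}
\Phi^{-1}\bigl(\uQ_n(\mu_0)\bigr)=\inf_{y\in\ell_2\setminus\{0\}}\frac{z|y|-\ip yh}{t(y)}.
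\end{equation}
If $|h|\ge z$, then the choice $y=h$ shows that this is nonpositive.

Suppose that $|h|<z$. We evaluate (\ref{ratio}) by the duality argument known from trust region problems. Set
\[
a_j=w_j(1+\rho N\sigma_j^2)=1-(1-\rho)(1-w_j),\qquad F(\rho)=(1-\rho)\bigl(z^2-D_n(\rho)\bigr).
\]
Then $D_n(\rho)=\sum_jh_j^2/a_j$ and $\sum_ja_jy_j^2=|y|^2-(1-\rho)t(y)^2$. If $\rho_n<\rho<1$ and $F(\rho)>0$, then two applications of the Cauchy--Schwarz inequality give
\[
\ip yh+\sqrt{F(\rho)}\,t(y)\le\sqrt{D_n(\rho)}\Bigl(\sum_ja_jy_j^2\Bigr)^{1/2}+\sqrt{z^2-D_n(\rho)}\,\sqrt{1-\rho}\;t(y)\le z|y|.
\]
Hence (\ref{ratio}) is at least $\sqrt{\sup F}$.

For the converse, note that $F(1)=0$ and that $F$ is positive just to the left of $1$. Thus there are two cases. In the first, the supremum is attained at an interior point $\rho$, where $F'(\rho)=0$. In the second, it is approached as $\rho\downarrow\rho_n$. Then $h_j=0$ for the finitely many $j$ with $\sigma_j=\sigma_1$, since otherwise $F\to-\infty$. After omitting these terms, $F$ extends smoothly to $\rho=\rho_n$, where $F'(\rho)\le0$.

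In both cases let $y_j=h_j/a_j$, with the value $0$ for omitted terms. This sequence is in $\ell_2$, since $a_j\to1$, and
\[
\ip yh=\sum_ja_jy_j^2=D_n(\rho),\qquad F'(\rho)=(1-\rho)t(y)^2-\bigl(z^2-D_n(\rho)\bigr).
\]
In the first case $(1-\rho)t(y)^2=z^2-D_n(\rho)$. In the second case we can arrange the same equality by increasing $y_1$, which changes neither $\ip yh$ nor $\sum_ja_jy_j^2$, because $h_1=a_1=0$. Then $|y|=z$, and the quotient in (\ref{ratio}) equals $(z^2-D_n(\rho))/t(y)=\sqrt{F(\rho)}$. This proves (\ref{exact}).

(iii) For $\rho\le1$ we have $D_n(\rho)\ge\Delta_n^2$, which gives the upper bound. For $0<\rho\le1$ we have $D_n(\rho)\le\Delta_n^2/\rho$, so that $F(\Delta_n/z)\ge(z-\Delta_n)^2$ if $\Delta_n>0$. If $\Delta_n=0$, then $F(0)=z^2$. This gives the lower bound.

The final assertions follow from (ii) and (iii), because $\rho_n\to0$. If $\tau_n\equiv1$ and $\mu_0\in\HH$, then $\Delta_n\to0$ by dominated convergence. \qed

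\subsection{Proof of Theorem~\ref{symmetric}}

(i) As in the preceding proof, now intersecting symmetric slabs, we may assume that $C=L^{-1}(C')$ for a symmetric, closed, convex set $C'\ne\RR^k$. Let $W\sim N(0,T_n)$ be independent of $G=\tau_n\sum_jw_j\xi_j\psi_j$. By (\ref{ST}), $W+G\sim N(0,S_n)$. The function $g(x)=\Pr(LW+x\in C')$ is even, takes its values in $(0,1)$, and satisfies $\E g(LG)\ge1-\gamma$ and $g(Lb_n)=Q_n(\mu_0,C)$. By (\ref{ehrhard}) below, $\Phi^{-1}\circ g$ is concave. Since $b_n=\sum_jw_j\theta_j(\mu_0)\psi_j$, the Cauchy--Schwarz inequality gives
\[
|\ip l{b_n}_1|\le\tau_n^{-1}\|\mu_0\|_\HH\,\sd\ip lG_1,\qquad l\in H_1.
\]
Thus Lemma~\ref{even} applies, and gives the lower bound.

To see that the bound is sharp, fix $c\ge0$ and $k$. Choose $J=J_n>k$ so large that $w_J\to1$, and write $x_j=\theta_j(x)/(\tau_n\sqrt{w_j})$. Let $U_k=(2k)^{-1/2}\sum_{j\le k}(\xi_j^2-1)$, let $q_k$ be the $(1-\gamma)$-quantile of $U_k+c|\xi|$, and take
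\[
C=\Bigl\{x\colon(2k)^{-1/2}\sum_{j\le k}(x_j^2-1)+c|x_J|\le q_k\Bigr\},\qquad\mu_0=R\tau_n\psi_J.
\]
Under $N(0,S_n)$ the $x_j$ are independent and standard normal, so that $C$ is a symmetric element of $\mathcal C_n$. Under $N(b_n,T_n)$ they are independent, with distributions $N(0,1-w_j)$ for $j\le k$ and $N(R\sqrt{w_J},1-w_J)$ for $j=J$. Because $w_j\to0$ for $j\le k$, the coverage tends to $\Pr(U_k\le q_k-cR)$. As $k\to\infty$, this tends to $\Phi(q(c)-cR)$, by the central limit theorem. Finally take the infimum over $c$.

(ii) Let $m=\sqrt{2/\pi}=\E|\xi|$. If $\gamma\le1/5$, then $z>0.84>m$. Lemma~\ref{skew} then gives $\Pr(\xi'+c|\xi|\le z+cm)\le1-\gamma$, that is, $q(c)\ge z+cm$. As $q(0)=z$, it follows that $\Psi(R)=1-\gamma$ for $R\le m$. If $R>m$, then $c\mapsto\E\Phi(z+cR-c|\xi|)$ has derivative $\phi(z)(R-m)>0$ at zero. Hence $q(c)-cR<z$ for small $c>0$.

(iii) After reordering we may take $\varphi_i=e_i$. Let $P_k$ be the projection on the first $k$ coordinates. If $x\in C$, then $P_kx\in C$, being the average of $x$ and one of its sign changes. Hence $C$ is the decreasing limit of the sets $\{x\colon P_kx\in C\}$, and we may assume that $C$ is a proper subset of $\RR^k$. The coordinates $W_i$ and $G_i$ of the variables in (i) are all independent, and $|b_{n,i}|\le m\sd G_i$. For $i=0,\ldots,k$ let
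\[
p_i=\Pr\bigl(W+(G_1,\ldots,G_i,b_{n,i+1},\ldots,b_{n,k})\in C\bigr).
\]
Then $p_k\ge1-\gamma$, and $p_0$ is the coverage. Let $g(x)$ be the probability $p_i$ with $G_i$ replaced by the constant $x$. This function is even by the invariance of $C$, and $\Phi^{-1}\circ g$ is finite and concave. By Lemma~\ref{even} and (ii), $p_i=\E g(G_i)\ge1-\gamma$ implies that $p_{i-1}=g(b_{n,i})\ge1-\gamma$. The result follows by induction. \qed

\subsection{Proof of Theorem~\ref{ball}}

Write $a=\alpha+1/2$, $j_n=N^{1/d}$ and $v_n=\tau_nj_n^{-\alpha}$. By Lemma~\ref{scale},
\[
w_j\asymp1\wedge(j/j_n)^d,\qquad1-w_j\asymp1\wedge(j_n/j)^d,\qquad\|\psi_j\|_1\asymp j^{-a}.
\]
Taking traces in (\ref{ST}), and splitting the sums at $j_n$, we find that
\[
\tr S_n\asymp\tr T_n\asymp\tr(S_n-T_n)\asymp v_n^2.
\]
We have $S_n=VV^T$ for the map $V\colon\ell_2\to H_1$ given by $Vy=\tau_n\sum_j\sqrt{w_j}\,y_j\psi_j$. Lemma~\ref{scale} with $s=0$ and the inequality $d\ge2a$ therefore bound the operator norms by
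\[
\|T_n\|\le\|S_n\|\lesssim\tau_n^2\max_jw_jj^{-2a}\lesssim v_n^2/j_n=o(v_n^2).
\]
For $X\sim N(b,\Sigma)$, the variable $\|X\|_1^2$ has mean $\|b\|_1^2+\tr\Sigma$ and variance $2\tr\Sigma^2+4\ip b{\Sigma b}_1\le4\|\Sigma\|(\tr\Sigma+\|b\|_1^2)$. By Chebyshev's inequality, along any sequence of parameters,
\begin{equation}\label{concentration}
r_n^2=\tr S_n+o(v_n^2),\qquad
\|\hat\mu_n-\mu_0\|_1^2=\|b_n\|_1^2+\tr T_n+o_P\bigl(v_n^2+\|b_n\|_1^2\bigr).
\end{equation}
This proves (\ref{threshold}), and shows that $\tilde r_n\asymp r_n$ if $\|b_n\|_1\lesssim v_n$.

Since $\|\cdot\|_{(\tilde\beta)}\le\|\cdot\|_{(\beta)}$, it suffices to consider $\beta\le\beta^*$ in the remainder of the proof. Put $\nu_j=j^{-a}\theta_j(\mu_0)$. By Lemma~\ref{scale} and (\ref{bias}),
\[
\|\mu_0\|_{(\beta)}^2\asymp\sum_jj^{2\beta}\nu_j^2,\qquad\|b_n\|_1^2\asymp\sum_jw_j^2\nu_j^2.
\]
As $\beta\le d$, we have $\max_jw_jj^{-\beta}\asymp j_n^{-\beta}$. Hence $\|b_n\|_1\lesssim j_n^{-\beta}\|\mu_0\|_{(\beta)}$. The order $j_n^{-\beta}$ is attained by the bounded sequence $\mu_0^n=J^{a-\beta}\psi_J$, where $J=\lceil j_n\rceil$. If $\beta<d$, then $w_j(j_n/j)^\beta\to0$ for every $j$, and dominated convergence gives $\|b_n\|_1=o(j_n^{-\beta})$ for fixed $\mu_0\in S^\beta$.

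The contraction rate follows by Markov's inequality from
\begin{equation}\label{moment}
\E_{\mu_0}\int\|\mu-\mu_0\|_1^2\,d\Pi_n(\mu\,|\,Y)=\|b_n\|_1^2+\tr T_n+\tr S_n.
\end{equation}
Next, direct substitution gives
\begin{equation}\label{balance}
j_n^{-\beta}/v_n=(\tilde\tau_n/\tau_n)^{(1+2\beta+2p)/d}.
\end{equation}
Together with (\ref{threshold}) this yields (i) and the first assertions of (ii) and (iii).

If $\tau_n\asymp\tilde\tau_n$, then the coverage at $t\mu_0^n$ tends to $1$ for $t=0$, and to $0$ for a sufficiently large constant $t=t_0$. Since it is continuous in $t$, it assumes any given value $c\in(0,1)$ at some $t\in[0,t_0]$, for all large $n$. This completes (ii).

If $\tau_n\le n^{-\delta}\tilde\tau_n$, take the element of $S^\beta$ with $\nu_j=j^{-1/2-\beta-\eta}$, for some $\eta>0$. The terms with $j\ge j_n$ show that $\|b_n\|_1\gtrsim j_n^{-\beta-\eta}$. As $j_n\le n$, it follows from (\ref{balance}) that $\|b_n\|_1\gg v_n$ if $\eta$ is small. This completes (iii).

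For (iv), note that $\Delta_n^2=\tau_n^{-2}\sum_jw_jj^{2a}\nu_j^2$ and $0\le2\beta-2a\le d$. The supremum of $\Delta_n$ over the unit ball of $S^\beta$ is therefore of the order $\tau_n^{-1}j_n^{a-\beta}$. This tends to zero if and only if $\tau_n\gg n^{(a-\beta)/(2\beta+2p)}$. Now apply Theorem~\ref{convex}. \qed

\subsection{Proof of Theorem~\ref{saturation}}

Let $u\in H_1$ have coordinates $u_i=i^{-1/2}/\log(i+1)$, and let $K=(I+u\otimes u)^{1/2}\operatorname{diag}(i^{-p})$. Assumption~\ref{link} holds, and $M=B(I+u\otimes u)B$ for $B=\operatorname{diag}(i^{-d/2})$. By (\ref{bias}), the bias at $\mu_0=e_1$ is $b_n=\Lambda^{1/2}x$, where $(I+NM)x=e_1$. In terms of $y=Bx$, we have $b_{n,i}=i^py_i$ and
\[
(i^d+N)y_i+N\ip uy_1u_i=1_{i=1},\qquad i\ge1.
\]
Multiplying by $u_i/(i^d+N)$ and summing over $i$, we find that
\[
\ip uy_1=\frac{u_1}{1+N}\Bigl(1+\sum_i\frac{Nu_i^2}{i^d+N}\Bigr)^{-1}\asymp\frac1N.
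\]
Hence $|y_i|\asymp u_i/(i^d+N)$ for $i\ge2$. Since $d-p=\beta^*$,
\[
\|b_n\|_1^2\gtrsim\sum_{j_n<i\le2j_n}\frac{i^{2p}u_i^2}{N^2}\asymp\frac{j_n^{-2\beta^*}}{\log^2j_n}.
\]
Assertion (ii) follows from (\ref{threshold}) and (\ref{balance}) with $\beta=\beta^*$.

For (i), let $\mu$ be a draw from the posterior. Then $\mu_0-\mu$ is unconditionally $N(b_n,S_n+T_n)$-distributed. As in (\ref{concentration}), $\|\mu-\mu_0\|_1^2$ is asymptotic in probability to its mean. Every contraction rate is therefore bounded below by a multiple of
\[
\|b_n\|_1+v_n\gtrsim\frac{j_n^{-\beta^*}}{\log j_n}+\frac{j_n^{1/2+p}}{\sqrt n}.
\]
The first term gives the claim if $j_n\le n^{1/(1+2\beta^*+2p)}$, and the second term gives it otherwise. \qed

\subsection{Proof of Theorem~\ref{consistency}}

If $\mu_0\in\HH$, then $|\ip l{b_n}_1|\le\Delta_ns_n(l)$, as seen in the proof of Theorem~\ref{convex}. Hence $\|b_n\|_1^2\le\Delta_n^2\tr S_n$, and the inequality follows from (\ref{moment}). Both $\Delta_n$ and $\tr S_n=\sum_jw_j\|\psi_j\|_1^2$ tend to zero by dominated convergence.

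Let $\mu_0\notin\HH$, and equip $H_1$ with the inner product $[g,g']=\ip g{\Lambda g'}_1$. The functional $g\mapsto\ip g{\mu_0}_1$ is unbounded for this inner product. It remains so on the orthogonal complement of any finite-dimensional subspace. We construct a $[\cdot,\cdot]$-orthonormal sequence $(g_k)$ in $H_1$ as follows.

For odd $k$, obtain $g_k$ by the Gram--Schmidt procedure from the first $e_i$ that is not yet in the linear span. For even $k$, take a unit vector $g'$ orthogonal to $g_1,\ldots,g_{k-1}$, and next a unit vector $g''$ orthogonal to all of these and to $g'$. Choose the sign of $g''$ so that $\ip{\Lambda g'}{\Lambda g''}_1\ge0$, and set $g_k=(g'+g'')/\sqrt2$. Then $\|\Lambda g_k\|_1\ge\|\Lambda g'\|_1/\sqrt2>0$, while $|\ip{g_k}{\mu_0}_1|$ can be made arbitrarily large by the choice of $g''$. We can thus ensure that
\[
x_k=\sum_{j\le k}\ip{g_j}{\mu_0}_1\Lambda g_j\quad\text{satisfies}\quad\|x_k\|_1\ge k,\qquad k\text{ even}.
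\]
The span of the $g_j$ contains every $e_i$. Hence the vectors $\varphi_j=\Lambda^{1/2}g_j$ form an orthonormal basis of $H_1$.

For decreasing $\sigma_j>0$ with $\sum_j\sigma_j^2\|g_j\|_1^2<\infty$, the operator $K\mu=(\sigma_j\ip{g_j}{\mu}_1)_j$ is Hilbert--Schmidt and injective. In the notation of Section~\ref{secprior} it has $\psi_j=\Lambda g_j$ and $\theta_j=\ip{g_j}{\cdot}_1$. Start with $\sigma_1=1$ and $n_0=0$. Given $\sigma_1,\ldots,\sigma_k$, choose $n_k>n_{k-1}$ so large that $\sum_{j\le k}w_j|\theta_j(\mu_0)|\|\psi_j\|_1\le1$ at $n=n_k$. Then choose $\sigma_{k+1}\le\sigma_k$ so small that
\[
\sigma_{k+1}\|g_{k+1}\|_1\le2^{-k},\qquad n_k\sigma_{k+1}^2|\theta_{k+1}(\mu_0)|\,\|\psi_{k+1}\|_1\le2^{-k}.
\]
Since $1-w_j\le n\sigma_j^2$, it follows that $\|\E_{\mu_0}\hat\mu_{n_k}-x_k\|_1\le2$. Thus $\|b_{n_k}\|_1\to\infty$ along even $k$, whereas $\tr T_n\le\tr S_n\le\tr\Lambda$ and $r_n^2\le\tr\Lambda/\gamma$. Both assertions follow. \qed

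\section{Technical lemmas}\label{seclemmas}

We use two classical inequalities. Ehrhard's inequality \cite{Ehrhard} states that, for a Gaussian measure $P$ on $\RR^k$, convex sets $A,B$ of positive measure and $t\in(0,1)$,
\[
\Phi^{-1}\bigl(P(tA+(1-t)B)\bigr)\ge t\,\Phi^{-1}(P(A))+(1-t)\,\Phi^{-1}(P(B)).
\]
Let $V$ be a nondegenerate Gaussian vector, and let $C\ne\RR^k$ be closed and convex with nonempty interior. Applied to translates of $C$, the inequality shows that
\begin{equation}\label{ehrhard}
x\mapsto\Phi^{-1}\bigl(\Pr(V+x\in C)\bigr)\quad\text{is finite and concave.}
\end{equation}
The isoperimetric inequality \cite{Borell,ST} states that $\Phi^{-1}(P(A+\varepsilon B_1))\ge\Phi^{-1}(P(A))+\varepsilon$, for $P$ the standard normal distribution, $A$ a closed set and $B_1$ the unit ball.

\begin{lemma}\label{halfspace}
Let $0<T\le S$ be $k\times k$ matrices, $h\in\RR^k$ and $z>0$. If $C$ is closed and convex with $N(0,S)(C)\ge\Phi(z)$, then
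\[
N(h,T)(C)\ge\inf_{v\ne0}\Phi\Bigl(\frac{z\sqrt{v^TSv}-\ip vh}{\sqrt{v^TTv}}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $C\ne\RR^k$ and, after a linear transformation, that $T=I$. Let $s^2\ge1$ be the smallest eigenvalue of $S$, and let $e$ be a corresponding unit eigenvector, with its sign chosen so that $\ip eh\ge0$.

We first show that
\begin{equation}\label{dilation}
N(0,S/s^2)(C)\ge\Phi(sz).
\end{equation}
This dilation inequality goes back to \cite{ST}. The set $A=S^{-1/2}C$ has standard normal measure at least $\Phi(z)>1/2$, and hence contains $0$ in its interior. Let $r$ be the distance from $0$ to its boundary. Then $A$ contains $rB_1$, and is contained in a half-space of measure $\Phi(r)$, whence $r\ge z$. By convexity $sA\supset A+(s-1)rB_1$. By the isoperimetric inequality, $sA$ has measure at least $\Phi(z+(s-1)r)\ge\Phi(sz)$, which is (\ref{dilation}).

The function $u(x)=\Phi^{-1}(N(x,I)(C))$ is concave by (\ref{ehrhard}). The Neyman--Pearson lemma gives $u(x')\le u(x)+|x'-x|$, so that $u$ is Lipschitz with constant $1$. Therefore there exists $v$ with $|v|\le1$ and $u(x)\le u(h)-\ip v{x-h}$ for all $x$. Let $D=S/s^2-I\ge0$ and $G\sim N(0,D)$. By (\ref{dilation}),
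\[
\Phi(sz)\le\E\Phi(u(G))\le\E\Phi\bigl(u(h)+\ip vh-\ip vG\bigr)=\Phi\Bigl(\frac{u(h)+\ip vh}{\sqrt{1+v^TDv}}\Bigr).
\]
Choose $c\ge0$ such that $\bar v=v+ce$ has norm one. Since $De=0$, we have $\bar v^TS\bar v=s^2(1+v^TDv)$. Also $\ip{\bar v}h\ge\ip vh$. Thus $u(h)\ge z\sqrt{\bar v^TS\bar v}-\ip{\bar v}h$, as required.
\end{proof}

\begin{lemma}\label{even}
Let $g\colon\RR^k\to(0,1)$ be even, with $\Phi^{-1}\circ g$ concave, and let $G$ be a centered Gaussian vector with $\E g(G)\ge1-\gamma$. If $|\ip v{x_0}|\le R\sd\ip vG$ for all $v$, then $g(x_0)\ge\Psi(R)$.
\end{lemma}

\begin{proof}
Let $u=\Phi^{-1}\circ g$, and choose $v$ with $u(x)\le u(x_0)-\ip v{x-x_0}$ for all $x$. Applying this to $x$ and $-x$ gives $u(x)\le u(x_0)+\ip v{x_0}-|\ip vx|$. Hence, for $c=\sd\ip vG$,
\[
1-\gamma\le\E\Phi\bigl(u(x_0)+cR-c|\xi|\bigr)=\Pr\bigl(\xi'+c|\xi|\le u(x_0)+cR\bigr).
\]
It follows that $u(x_0)\ge q(c)-cR$.
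\end{proof}

\begin{lemma}\label{skew}
If $z\ge m=\sqrt{2/\pi}$, then $c\mapsto\E\Phi(z+cm-c|\xi|)$ is nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
The derivative is $-2\int_0^\infty(t-m)\phi(t)\phi(z+cm-ct)\,dt$. It therefore suffices to show that the probability density on $(0,\infty)$ proportional to $\phi(t)\phi(z+cm-ct)$ has mean at least $m$. This is a truncated normal density, with mean $\ell(x)/y$, where
\[
y=\sqrt{1+c^2},\qquad x=\frac{c(z+cm)}y\ge\frac{mc(1+c)}y,\qquad\ell(x)=x+\frac{\phi(x)}{\Phi(x)}.
\]
If $c\ge1$, then $\ell(x)\ge x\ge my$.

Let $c\le1$. The function $\phi/(1-\Phi)$ is convex \cite{Sampford}, and hence so is $\ell$. Therefore $\ell(x)\ge\ell(0)+\ell'(0)x=m+(1-m^2)x$. Using that $1+c\ge2c$ and $2(1-m^2)>0.7>y/(1+y)$, we obtain
\[
(1-m^2)x\ge\frac{2(1-m^2)mc^2}y\ge\frac{mc^2}{1+y}=m(y-1).
\]
Thus again $\ell(x)\ge my$.
\end{proof}

The last lemma is the standard norm equivalence of regularization in Hilbert scales (\cite{Natterer}; \cite{EHN}, Chapter 8), written in our coordinates.

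\begin{lemma}\label{scale}
Under Assumption~\ref{link} we have $\sigma_j^2\asymp j^{-d}$. For $0\le s\le\beta^*$, the map $\mu\mapsto(j^{s-\alpha-1/2}\theta_j(\mu))_j$ is an isomorphism of $S^s$ onto $\ell_2$.
\end{lemma}

\begin{proof}
Let $a=\alpha+1/2$ and $B=\operatorname{diag}(i^{-a-p})$. Then $\|M^{1/2}x\|_1=\|K\Lambda^{1/2}x\|_2\asymp\|Bx\|_1$, and the first assertion follows from the minimax principle for eigenvalues.

The L\"owner--Heinz inequality \cite{Heinz} states that $0\le A_1\le A_2$ implies $A_1^r\le A_2^r$ for $0\le r\le1$. It gives $\|M^{r/2}x\|_1\asymp\|B^rx\|_1$ for these $r$. For an injective, positive operator $A$ we have $\|A^{-1}x\|_1=\sup_{y\ne0}\ip xy_1/\|Ay\|_1$, with the value $\infty$ outside the range of $A$. Hence the equivalence extends to $-1\le r\le0$.

Take $r=(a-s)/(a+p)$, which lies in $[-1,1]$. For $\mu=\Lambda^{1/2}x\in\HH$ we have $\theta_j(\mu)=\ip x{\varphi_j}_1$, and
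\[
\|\mu\|_{(s)}^2\asymp\|B^rx\|_1^2\asymp\|M^{r/2}x\|_1^2=\sum_j\sigma_j^{2r}\theta_j(\mu)^2\asymp\sum_jj^{2(s-a)}\theta_j(\mu)^2.
\]
If $s\ge a$, then $S^s\subset\HH$. If $s<a$, then $\HH$ is dense in $S^s$, and the equivalence extends to $S^s$ by the continuity of the $\theta_j$. In both cases the range of the map is closed and contains the finitely supported sequences, and hence equals $\ell_2$.
\end{proof}

\end{document}
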